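\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\hK{\widehat{K}}
\def\fP{\mathfrak{P}}
\def\fg{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fL{\mathfrak{L}}
\def\cU{\mathcal{U}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{On Artin Approximation for Implicit Systems of Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Euler's divergent series shows that Artin's approximation theorem fails for
differential equations. We prove that, in one independent variable, series of
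this kind are the only obstruction. A tuple of formal series can be
approximated by convergent solutions of each analytic differential system it
satisfies if and only if no divergent solution of a determined explicit system
is an analytic function of the tuple and its derivatives.

For a given system, at a solution where its leading Jacobian is not
identically zero, we reduce the obstruction to one explicit system, whose size
is read from the torsion of the linearized equations. In particular,
approximation holds for controllable systems at arbitrarily singular initial
points. The results are valid in every Gevrey class and give sharp Jacobi-type
bounds for the Gevrey order needed.
\end{abstract}

\section{Introduction}

Our subject is the existence of analytic solutions near $t=0$ of a system of
implicit ordinary differential equations
\begin{equation}\label{system}
(\Sigma):=\left\{
\begin{array}{ccl}
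f_1(t,X_1,\ldots,X_1^{(\epsilon_{11})},\ldots,X_n,\ldots,X_n^{(\epsilon_{1n})})&=&0\\
&\vdots&\\
f_r(t,X_1,\ldots,X_1^{(\epsilon_{r1})},\ldots,X_n,\ldots,X_n^{(\epsilon_{rn})})&=&0.
\end{array}\right.
\end{equation}
The $f_i$ may be differential polynomials with convergent coefficients, or
convergent power series in all their arguments. No relation between $r$ and
$n$ is assumed.

For zero-dimensional quasi-regular systems, D'Alfonso, Jeronimo, Massaccesi
and Solern\'o \cite{DJMS} construct an analytic solution through each regular
point of the variety of first order constraints at which the projection to the
unknowns is unramified. At a singular initial point this method does not
apply. There one looks first for a formal power series solution $\hat x$, a
problem which Denef and Lipshitz \cite{DL84} showed to be decidable for
polynomial systems over $\mathbb{Q}[t]$. One then asks whether $(\Sigma)$ has
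\emph{convergent} solutions which agree with $\hat x$ up to any prescribed
order.

If no derivatives occur, the answer is always affirmative, by Artin's theorem
\cite{artin}. Otherwise it can be negative: the only formal solution of
Euler's equation $t^2X'+X=t$ diverges. We refer to \cite{rond} and
\cite{popescu} for the differential approximation problem and its relation to
approximation with constraints. For one equation in one unknown, the theorems
of Maillet, Malgrange and Sibuya bound the divergence of a formal solution and
give a sufficient condition for convergence (see \cite{malgrange},
\cite{gontsov}). The solutions considered there are isolated, so approximating
them means proving that they converge. When there are free unknowns the
problem is different, since these unknowns can be adjusted in an attempt to
cancel the divergence of the others.

We determine when this cancellation is possible. Call a tuple $\hat y$ of
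formal series \emph{rigid} if it solves an explicit system $y'=G(t,y)$ with as
many equations as unknowns, where $G$ is analytic and may have a pole at $t=0$
(Definitions \ref{analytic} and \ref{rigid}). Our main result, Theorem
\ref{main}, requires no regularity hypothesis:

\begin{quote}
\emph{A tuple $\hat x$ is a limit of convergent solutions of each analytic
system it satisfies if and only if every rigid tuple of the form
$h(t,\hat x,\ldots,\hat x^{(k)})$, with $h$ analytic, converges.}
\end{quote}

We deduce it from a sharper statement about a fixed system, Theorem
\ref{dichotomy}. Suppose that a leading Jacobian minor of $(\Sigma)$ is a
nonzero series at $\hat x$; it may vanish to any order at $t=0$. We construct
a single rigid tuple $\hat y$, the \emph{rigid part} of $\hat x$, shared by
all formal solutions near $\hat x$. If $\hat y$ converges, convergent
solutions are dense among them. If it diverges, none of them converges. The
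length $\omega$ of $\hat y$ is the least dimension of the torsion of the
linearized system along these solutions. In particular, a prime differential
ideal with torsion-free K\"ahler differentials has the approximation property
outside a proper differential subvariety (Corollary \ref{prime}).

The same criteria hold in each Gevrey class. They imply that every formal
solution of $(\Sigma)$ is a limit of solutions of Gevrey order
$\sum_j\max_i\epsilon_{ij}$. Under the Jacobian condition, the Gevrey order
$\omega$ suffices, and $\omega$ is at most the Jacobi number of the system.
Both bounds are attained (Theorem \ref{bound}).

Several ingredients come from earlier work. The use of a differential operator
as a right inverse in Newton's method goes back to Nash and Gromov
\cite[\S 2.3]{gromov}; here its coefficients have poles at the initial point.
The link between torsion and controllability is found in Fliess \cite{fliess}.
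The rigid part is built from the strong accessibility algebra of Sussmann and
Jurdjevic \cite{SJ} and a formal version of Nagano's theorem \cite{nagano}.
Proposition \ref{generic} is an analogue of the theorems of Sontag
\cite{sontag} and Coron \cite{coron} on nonsingular controls. These results of
control theory concern regular points of the equations. To obtain them at a
singular point we regard a formal curve as one point over the field
$\C((t))$, equipped with analytic functions in the spirit of \cite{DvdD}.

The criteria are not algorithms, since the existence of convergent solutions
is undecidable in general \cite{DL84}, \cite{DL89}. For a fixed system at a
solution where the Jacobian condition fails, we obtain the sufficient
condition of Theorem \ref{main} but no dichotomy.

Section \ref{preliminaries} introduces the analytic setting and the formal
lemmas we need. Section \ref{secnewton} treats controllable systems. The rigid
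part is constructed in Section \ref{secrigid}, and arbitrary systems are
considered in Section \ref{secgeneral}. Section \ref{secbounds} contains the
Jacobi-type bounds and some examples.

\section{Preliminaries}\label{preliminaries}

\subsection{Basic notations}

Let $\hK:=\C((t))$, with the derivation $\partial=d/dt$, also denoted by a
prime, and the valuation $\ord$. The order of a vector is the least order of
its entries. The words \emph{close}, \emph{limit} and \emph{dense} refer to
the $t$-adic topology. We write $x^{[k]}:=(x,x',\ldots,x^{(k)})$.

For a real number $s\ge0$, let $K_s\subset\hK$ be the set of series
$\sum u_kt^k$ of Gevrey order $s$, that is, with $|u_k|\le CA^k\,k!^s$ for
$k\ge0$ and some constants $C,A$. Thus $K:=K_0$ is the field of convergent
Laurent series. For $u\in\C[[t]]$ and $\rho>0$ set
\[
\|u\|_\rho:=\sum_{k\ge0}|u_k|\,\rho^k/k!^s .
\]
For vectors we add the norms of the entries. This norm is submultiplicative,
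and it is finite for small $\rho$ exactly when $u\in K_s$. In that case
$\|u\|_\rho=O(\rho^{\ord u})$ as $\rho\to0$.

Let $0<\rho''<\rho'\le1$ and $\delta:=\rho'-\rho''\le\rho''$. Since
$k^{s+1}\rho''^{\,k-1}/\rho'^{\,k}\le\delta^{-1}k^{s+1}e^{-k\delta}$, there is
a constant $C_s$ such that
\begin{equation}\label{loss}
\|u'\|_{\rho''}\le C_s\delta^{-s-2}\|u\|_{\rho'},\qquad
\|u/t\|_{\rho''}\le C_s\delta^{-s-2}\|u\|_{\rho'},
\end{equation}
where $u(0)=0$ in the second inequality.

\subsection{Analytic functions at a formal point}

A \emph{ball} in $\hK^N$ is a set $p+t^\ell\,(t\,\C[[t]])^N$, where
$\ell\in\N$ and $p$ is a vector of Laurent polynomials. Balls form a basis of
the topology.

\begin{definition}\label{analytic}
A function $h$ from such a ball to $\hK$ is \emph{analytic} if
\[
h(p+t^\ell\zeta)=t^{-\mu}\,\Gamma(t,\zeta)
\]
for some $\mu\in\N$ and some convergent series
$\Gamma\in\C\{t,\zeta_1,\ldots,\zeta_N\}$. A function is \emph{analytic at}
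$\xi\in\hK^N$ if it is analytic on a ball containing $\xi$.
\end{definition}

We omit $t$ from the arguments. Polynomials over $K$ are analytic everywhere.
If $\xi\in\C[[t]]^N$, a convergent series in $t$ and $z-\xi(0)$ is analytic at
$\xi$.

\begin{lemma}\label{calculus}
Let $h$ be analytic on a ball containing $\xi$.
\begin{enumerate}
\item The partial derivatives $\partial h/\partial z_i$, and the derivative
$\partial_th$ at fixed $z$, are analytic on the same ball, and
$h(z)'=\partial_th(z)+h_z(z)z'$. The Taylor series of $h$ at $\xi$, an element
of $\hK[[z-\xi]]$, converges $t$-adically to $h$ on the whole ball.
\item The function $h$ takes values in $K_s$ at points of $K_s^N$.
\item Compositions of analytic germs are analytic, and so is $1/h$ if
$h(\xi)\ne0$.
\item The inverse and implicit function theorems hold for analytic germs
whenever the relevant Jacobian determinant at $\xi$ is nonzero in $\hK$.
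\item The flow $(\sigma,z)\mapsto\exp(\sigma Z)(z)$ of a vector field
$Z=\sum Z_i\,\partial/\partial z_i$ analytic at $\xi$ is analytic at
$(0,\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows by differentiating and expanding $\Gamma$. For the
second, $\|t\|_\rho$ and $\|\zeta\|_\rho$ tend to $0$ with $\rho$, so
$\Gamma(t,\zeta)$ converges in the norm $\|\cdot\|_\rho$ for small $\rho$.

On a smaller ball $\tilde p+t^{\ell+c}(t\,\C[[t]])^N$ containing $\xi$,
Taylor's formula gives
\[
h(\tilde p+t^{\ell+c}\zeta)=h(\tilde p)+t^{c-\mu}\Gamma_1(t,\zeta)
=h(\tilde p)+t^{\ell+c}h_z(\tilde p)\zeta+t^{2c-\mu}\Gamma_2(t,\zeta),
\]
with $\Gamma_1,\Gamma_2$ convergent. The values $h(\tilde p)$ and
$h_z(\tilde p)$ have entries in $K$ and tend to $h(\xi)$ and $h_z(\xi)$ as
$c\to\infty$. For large $c$, the first formula expresses the coordinate of
$h$ in any given ball about $h(\xi)$ as a convergent series without constant
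term. If $h(\xi)\ne0$, it also expresses $h$ as a power of $t$ times a unit.
This proves the third assertion.

If $h$ is a map with $h_z(\xi)$ invertible, the second formula shows that
$t^{-\ell-c}h_z(\tilde p)^{-1}(h-h(\tilde p))$ is convergent and congruent to
$\zeta$ modulo $t$ for large $c$. The classical inverse function theorem
applies to it, and the implicit function theorem follows as usual.

Finally, for large $c$ the field $t^cZ$ is convergent and divisible by $t$ in
the coordinates $\zeta$. Its classical flow at time $t^{-c}\sigma$ is the
required map.
\end{proof}

\subsection{The system}

From now on $(\Sigma)$ is a finite system as in (\ref{system}),
$\hat x\in\hK^n$ is a solution, and each $f_i$ is analytic at the
corresponding tuple of derivatives of $\hat x$. A \emph{solution} means a
solution in $\hK^n$.

The linearization of $(\Sigma)$ along a solution $x$ is the left
$\hK[\partial]$-module $M_x$ with generators $dX_1,\ldots,dX_n$ and relations
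\[
\sum_{j,k}\frac{\partial f_i}{\partial X_j^{(k)}}(x)\,\partial^k dX_j=0
\qquad(1\le i\le r).
\]
Since $\hK[\partial]$ is a left and right principal ideal domain, $M_x$ is the
direct sum of a free module and its torsion submodule. We denote by $\tau(x)$
the dimension of the latter over $\hK$, which is finite.

\begin{definition}\label{nonsingular}
The system is \emph{nonsingular at $\hat x$} if $r\le n$ and, after
renumbering the unknowns, there are $\epsilon_1,\ldots,\epsilon_r\ge0$ such
that every $f_i$ has order at most $\epsilon_j$ in $X_j$ for $j\le r$, and
\[
\det\Big(\partial f_i/\partial X_j^{(\epsilon_j)}(\hat x)\Big)_{1\le i,j\le r}
\ne0\quad\text{in }\hK .
\]
In this case we set $\nu:=\epsilon_1+\cdots+\epsilon_r$.
\end{definition}

For instance, a characteristic set of a prime differential ideal is
nonsingular at each of its zeros which annihilates no separant, because the
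matrix above is then triangular with the separants on the diagonal.

A nonsingular system can be solved for $X_1^{(\epsilon_1)},\ldots,
X_r^{(\epsilon_r)}$ by Lemma \ref{calculus}. Let $U:=(X_{r+1},\ldots,X_n)$ and
let $e$ bound the orders of the equations. Let $z$ consist of the $X_j^{(k)}$
with $j\le r$, $k<\epsilon_j$, together with $U^{[e]}$, and let
$w:=U^{(e+1)}$. Near $\hat x$ the system becomes
\begin{equation}\label{normal}
z'=f(z)+Bw,\qquad z\in\hK^N,\quad w\in\hK^m,
\end{equation}
where $m=n-r$, $N=\nu+m(e+1)$, the map $f$ is analytic at $\hat z$, and $B$ is
a constant matrix. The correspondence between solutions is a local
homeomorphism. It preserves membership in $K_s$ and the module $M_x$.

Along a solution $x=(z,w)$ of a system of the form (\ref{normal}) we define
the \emph{Kalman matrices}
\begin{equation}\label{kalman}
V_0:=B,\qquad V_{i+1}:=V_i'-f_z(z)V_i .
\end{equation}

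\begin{lemma}\label{torsion}
The torsion submodule of $M_x$ consists of the elements $\lambda\,dz$, where
$\lambda$ is a row vector with $\lambda V_i=0$ for all $i$. Hence
$\tau(x)=N-\operatorname{rank}(V_0,V_1,\ldots)$.
\end{lemma}

\begin{proof}
The entries of $dz,dw,dw',\ldots$ form a $\hK$-basis of $M_x$. If an element
involves some $dw^{(k)}$, its successive derivatives involve derivatives of
$dw$ of strictly increasing order, so it is not torsion. Moreover,
\[
\partial(\lambda\,dz)=\lambda_1\,dz+\lambda B\,dw,\qquad
(\lambda V_i)'=\lambda_1V_i+\lambda V_{i+1},\qquad
\text{where }\lambda_1:=\lambda'+\lambda f_z .
\]
If $\lambda\,dz$ is torsion, then $\lambda B=0$ and $\lambda_1\,dz$ is
torsion. Induction on $i$ gives $\lambda V_i=0$. Conversely, these formulas
show that the finite dimensional space in the statement is stable under
$\partial$, so its elements are torsion.
\end{proof}

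\subsection{Formal solutions}

For a nonzero operator $P\in\hK[\partial]$ there are an integer $c_P$ and a
nonzero polynomial $\chi$ with
\begin{equation}\label{indicial}
P(t^k)=\chi(k)\,t^{k+c_P}+\text{terms of higher order}.
\end{equation}
Thus $P$ maps $t^k\C[[t]]$ bijectively onto $t^{k+c_P}\C[[t]]$ for all large
$k$. The next lemma collects two standard consequences.

\begin{lemma}\label{hensel}
\begin{enumerate}
\item Let $A_0$ be a square matrix over $\hK$. There is $k_0$ such that, for
every $A$ close enough to $A_0$, the system $v'=Av$ has no nonzero solution
with $\ord v\ge k_0$.
\item Let $g$ be analytic at a solution $(z_0,w_0)$ of $z'=g(z,w)$. There is
$c$ such that, for every $(z_1,w_1)$ close enough to $(z_0,w_0)$, the system
$z'=g(z,w_1)$ has a solution with
$\ord(z-z_1)\ge\ord(z_1'-g(z_1,w_1))-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the system $(\partial-A_0)v=E$. By the cyclic vector theorem
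\cite[Ch.~2]{PS}, a linear change of $v$ and $E$, which alters orders by
bounded amounts, puts it in companion form. It then says that $Pv_1$ is a
linear differential expression in $E$, for a fixed $P\ne0$, and that the other
$v_i$ are linear differential expressions in $v_1$ and $E$. By
(\ref{indicial}) there are $k_0$ and $c$ with the following properties. First,
$\ord v\ge\ord((\partial-A_0)v)-c$ whenever $\ord v\ge k_0$. Second, on
vectors of order at least $k_0$ the operator $\partial-A_0$ has a $\C$-linear
right inverse $S$ with $\ord SE\ge\ord E-c$.

The first assertion follows from $(\partial-A_0)v=(A-A_0)v$ as soon as
$\ord(A-A_0)>c$. For the second, set $A_0:=g_z(z_0,w_0)$,
$E:=z_1'-g(z_1,w_1)$ and
$\Theta(v):=g(z_1+v,w_1)-g(z_1,w_1)-A_0v$. If $(z_1,w_1)$ is close to
$(z_0,w_0)$ and $v,\tilde v$ are close to $0$, then
$\ord(\Theta(v)-\Theta(\tilde v))>\ord(v-\tilde v)+c$. So
$v\mapsto S(\Theta(v)-E)$ is a contraction of $\{v:\ord v\ge\ord E-c\}$, and
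its fixed point gives $z:=z_1+v$.
\end{proof}

\begin{definition}\label{rigid}
A tuple $\hat y\in\hK^q$ is \emph{rigid} if $\hat y'=G(\hat y)$ for a map $G$
analytic at $\hat y$.
\end{definition}

A rigid tuple is an isolated solution of its system. Indeed, its difference
with a nearby solution satisfies $v'=Av$ with $A$ close to $G_y(\hat y)$, and
Lemma \ref{hensel} applies.

\section{Approximation for controllable systems}\label{secnewton}

\begin{proposition}\label{newton}
Let $\eta$ be a tuple in $K_s$, let $f$ be analytic at $(\hat a,\eta)$, and
let $B$ be a constant matrix. Let $(\hat a,\hat w)\in\hK^d\times\hK^m$ be a
solution of
\[
a'=f(a,\eta)+Bw
\]
whose Kalman matrices together have rank $d$. Then $(\hat a,\hat w)$ is a
limit of solutions in $K_s^{d+m}$.
\end{proposition}

\begin{proof}
For $x=(a,w)$ write $F(x):=a'-f(a,\eta)-Bw$. The linearization of $F$ is
\[
L_a(\alpha,\upsilon):=\alpha'-A\alpha-B\upsilon,\qquad
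A:=\frac{\partial f}{\partial a}(a,\eta).
\]

We first construct a right inverse. For any $a$ near $\hat a$, not necessarily
part of a solution, set $C_0:=B$ and $C_{i+1}:=C_i'-AC_i$. Define operators
\[
Q_0\gamma:=(0,-\gamma),\qquad Q_{i+1}\gamma:=(C_i\gamma,0)-Q_i\gamma'.
\]
Since $L_a(C_i\gamma,0)=C_{i+1}\gamma+C_i\gamma'$, we have
$L_aQ_i\gamma=C_i\gamma$ for all $i$. By hypothesis, a $d\times d$ minor of
some $(C_0,\ldots,C_q)$ is nonzero at $\hat a$. Hence
$\sum_{i\le q}C_iN_i=\mathrm{Id}$ for matrices $N_i$ which are analytic
functions of derivatives of $a$ and $\eta$. The operator
\[
Q_aE:=\sum_{i\le q}Q_i(N_iE)=\sum_{k\le q}P_k(a^{[\kappa]},\eta^{[\kappa]})\,E^{(k)}
\]
satisfies $L_aQ_a=\mathrm{Id}$, and its coefficients $P_k$ are analytic for a
suitable $\kappa$. If $v=(\alpha,\upsilon):=-Q_aF(x)$, Taylor's formula gives
\begin{equation}\label{quadratic}
F(x+v)=\sum_{i,j}R_{ij}(a,\eta,\alpha)\,\alpha_i\alpha_j,
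\end{equation}
with $R_{ij}$ analytic at $(\hat a,\eta,0)$.

Next we estimate one Newton step. Write the entries of all $P_k$ and $R_{ij}$
as $t^{-\mu}\Gamma(t,\zeta)$ on one ball containing
$(\hat a^{[\kappa]},\eta^{[\kappa]},0)$, with exponent $\ell$ and with center
$0$ in the coordinates $\alpha$. Choose $\varepsilon\in(0,1)$ such that these
series $\Gamma$ converge absolutely on the closed polydisc of radius
$\varepsilon$. For vectors $u$ with $\ord u>\ell+\kappa$, put
\[
[u]_\rho:=\sum_{k\le\kappa}\|t^{-\ell}u^{(k)}\|_\rho .
\]
Let $x_0=(a_0,w_0)$ be a tuple of Laurent polynomials such that
$(a_0^{[\kappa]},\eta^{[\kappa]},0)$ lies in the ball. The coordinates $\zeta$
of this point lie in $K_s\cap t\,\C[[t]]$. We consider only radii
$\rho\le\varepsilon$ for which their norms are at most $\varepsilon/2$.

There is a positive integer $c$, independent of $x_0$ and $\rho$, with the
following property. Let $\rho/2\le\rho''<\rho'\le\rho$,
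$\delta:=\rho'-\rho''$, $x:=x_0+u$ and $E:=F(x)$. Suppose that
$\ord u>\ell+\kappa$, $[u]_{\rho'}\le\varepsilon/2$, $\ord E\ge c$ and
$\|E\|_{\rho'}\le\varepsilon\delta^c$. Then $v:=-Q_aE$ has order greater than
$\ell+\kappa$, and
\begin{equation}\label{step}
\begin{aligned}
\ord v&\ge\ord E-c, &\qquad [v]_{\rho''}&\le\delta^{-c}\|E\|_{\rho'},\\
\ord F(x+v)&\ge2\ord E-c, & \|F(x+v)\|_{\rho''}&\le\delta^{-c}\|E\|_{\rho'}^2 .
\end{aligned}
\end{equation}
Indeed, the norm of each $\Gamma(t,\zeta)$ is bounded by a fixed constant as
long as its arguments have norm at most $\varepsilon$. The series
$t^{-\ell}v^{(k)}$ are obtained from $E$ by multiplications by such factors
and by a bounded number of derivations and divisions by $t$. Subdividing the
interval of radii and using (\ref{loss}), we obtain the first line of
(\ref{step}), already at the radius $(\rho'+\rho'')/2$. At that radius
$[v]\le\varepsilon$, so (\ref{quadratic}) and (\ref{loss}) give the second
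line. Constant factors are absorbed in $\delta^{-c}$ because $\delta\le1/2$.

Finally we iterate. Take $x_0$ so close to $(\hat a,\hat w)$ that
$\ord F(x_0)>3c$. Since $F(x_0)\in K_s^d$, we can then take $\rho$ so small
that $\|F(x_0)\|_\rho\le(\rho/4)^{3c}$. Set
\[
\rho_j:=\tfrac{\rho}{2}(1+2^{-j}),\qquad
\delta_j:=\rho_j-\rho_{j+1}=2^{-j-2}\rho,\qquad
x_{j+1}:=x_j-Q_{a_j}F(x_j).
\]
We have $\sum\delta_j\le\varepsilon/2$, and
$\delta_j^{5c}\le\delta_{j+1}^{3c}$ because $\delta_j\le1/4$. So (\ref{step})
gives, by induction,
\[
\|F(x_j)\|_{\rho_j}\le\delta_j^{3c},\qquad
[x_{j+1}-x_j]_{\rho_{j+1}}\le\delta_j,\qquad
\ord F(x_{j+1})>\ord F(x_j).
\]
Therefore $x_j$ converges $t$-adically to a solution $x$, and
$[x-x_0]_{\rho/2}\le\varepsilon/2$. Thus $x\in K_s^{d+m}$. As
$\ord(x-x_0)\ge\ord F(x_0)-c$, the solution $x$ tends to $(\hat a,\hat w)$
when $x_0$ does.
\end{proof}

\begin{corollary}\label{prime}
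Let $\fP\subset K\{X_1,\ldots,X_n\}$ be a prime differential ideal, and let
$L$ be the fraction field of the quotient ring. Suppose that $\Omega_{L/K}$ is
a torsion-free $L[\partial]$-module. Then there is $H\notin\fP$ such that
every zero $\hat x\in\hK^n$ of $\fP$ with $H(\hat x)\ne0$ is a limit of zeros
of $\fP$ in $K^n$.
\end{corollary}

\begin{proof}
Take a characteristic set of $\fP$, and let $H_0$ be the product of its
initials and separants. Where $H_0\ne0$, it has the same zeros as $\fP$
\cite[Ch.~IV, \S 9]{kolchin} and is nonsingular. In the form (\ref{normal}),
the entries of $dz,dw,dw',\ldots$ give an $L$-basis of $\Omega_{L/K}$. By
implicit differentiation, the Kalman matrices have entries in
$K\{X\}[1/H_0]$. The proof of Lemma \ref{torsion}, carried out over $L$, shows
that one of their $N\times N$ minors is nonzero in $L$. Let $H$ be the product
of $H_0$ and the numerator of this minor, and apply Proposition \ref{newton}
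with $s=0$.
\end{proof}

\section{The rigid part of a solution}\label{secrigid}

This section is devoted to the following dichotomy.

\begin{theorem}\label{dichotomy}
Let $(\Sigma)$ be nonsingular at $\hat x$. There are an integer
$\omega\le\nu$, a map $Y$ with $\omega$ components analytic at some
$\hat x^{[k]}$, and an open neighborhood $\cU$ of $\hat x$ in the set of
solutions, such that:
\begin{enumerate}
\item the tuple $\hat y:=Y(\hat x^{[k]})$ is rigid, and $Y(x^{[k]})=\hat y$
for all $x\in\cU$;
\item $\tau(x)\ge\omega$ on $\cU$, with equality on a dense subset;
\item for each $s\ge0$, the set $\cU\cap K_s^n$ is dense in $\cU$ if
$\hat y\in K_s^\omega$, and is empty otherwise.
\end{enumerate}
\end{theorem}

We work with the form (\ref{normal}) and its solution $(\hat z,\hat w)$.

\subsection{A formal manifold of constraints}

Regard the columns $B_1,\ldots,B_m$ of $B$ as vector fields, and set
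$D_0:=\partial_t+\sum f_i\,\partial/\partial z_i$. Let $\fg$ be the smallest
complex vector space of fields which contains the $B_j$ and is stable under
brackets with $D_0,B_1,\ldots,B_m$. It is an ideal of the Lie algebra they
generate, so it is closed under brackets. Its elements have no $\partial_t$
component, and all of them are analytic on any ball where $f$ is.

Let $d$ be the dimension of the $\hK$-span of $\fg(\hat z)$, and set
$\omega:=N-d$. The components of the fields
$(\operatorname{ad}D_0)^kB_j$, $0\le k\le e$, along $U^{[e]}$ are, up to sign,
the coordinate vectors. Hence $d\ge m(e+1)$ and $\omega\le\nu$.

Split the coordinates as $z=(a,b)\in\hK^d\times\hK^\omega$ so that the span of
$\fg(\hat z)$ projects isomorphically onto the first factor. Superscripts $a$
and $b$ will denote the corresponding components of vectors. Taking analytic
linear combinations of elements of $\fg$, we obtain fields
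\[
Z_i=\frac{\partial}{\partial a_i}+\sum_jg_{ji}(z)\frac{\partial}{\partial b_j}
\qquad(1\le i\le d).
\]
Starting from $(a_0,b)$, follow $Z_1,\ldots,Z_d$ in this order, for times
given by the entries of $a-a_0$. The endpoint is $(a,T(a_0,a,b))$, where $T$
is analytic at $(\hat a,\hat a,\hat b)$ by Lemma \ref{calculus}. Put
\[
\beta(a):=T(\hat a,a,\hat b).
\]
This map depends on the formal parameter $\hat z$, so it need not be analytic
in the sense of Definition \ref{analytic}.

\begin{proposition}\label{leaf}
There is a ball $W$ containing $\hat a$ such that, for all $a_0,a\in W$ and
$\bar z:=(a,\beta(a))$:
\begin{enumerate}
\item[(i)] $\partial\beta/\partial a=g(\bar z)$, and
$Z^b(\bar z)=g(\bar z)Z^a(\bar z)$ for every $Z\in\fg$;
\item[(ii)] $\beta(a)'=f^b(\bar z)+g(\bar z)\,(a'-f^a(\bar z))$;
\item[(iii)] $T(a_0,a,\beta(a_0))=\beta(a)$.
\end{enumerate}
Moreover, every solution close enough to $(\hat z,\hat w)$ satisfies
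$b=\beta(a)$.
\end{proposition}

\begin{proof}
Let $\mathcal R:=\hK[[z-\hat z]]$, with maximal ideal $\fm$. Extend $\partial$
termwise to a derivation $\partial_t$ of $\mathcal R$ by
$\partial_t(z-\hat z)=-\hat z'$. By the chain rule, Taylor expansion commutes
with $\partial_t$.

The module $\fL:=\mathcal R\fg$ is a Lie algebra over $\hK$. It is the direct
sum of the $\hK$-span of the $Z_i$ and the subalgebra $\fL_0$ of its fields
vanishing at $\hat z$. Define
\[
I:=\{h\in\mathcal R:\ Ph\in\fm\ \text{for every product $P$ of elements of
$\fL$}\},
\]
the empty product included. By the Poincar\'e--Birkhoff--Witt theorem, such a
product is a $\hK$-linear combination of monomials
$Z^\alpha=Z_1^{\alpha_1}\cdots Z_d^{\alpha_d}$ and of products whose leftmost
factor lies in $\fL_0$. The latter map $\mathcal R$ into $\fm$. On the other
hand,
\[
h(a,\beta(a))=\sum_\alpha(Z^\alpha h)(\hat z)\,\frac{(a-\hat a)^\alpha}{\alpha!}.
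\]
Hence $I$ is the ideal of the formal graph $b=\beta(a)$. By its definition, it
is stable under $\fL$.

The derivation $\hat D:=D_0+\sum\hat w_jB_j$ preserves $\fm$, because
$(\hat z,\hat w)$ is a solution, and $[\hat D,\fL]\subset\fL$. For $h\in I$
and $P$ as above, it follows that
$P\hat Dh=\hat DPh-[\hat D,P]h\in\fm$. So $I$ is stable under $\hat D$, and
hence under $D_0$.

Applying the $Z_i$ and the elements of $\fg$ to $b-\beta(a)$, we obtain (i) as
an identity of Taylor series. Applying $D_0$, we obtain
\begin{equation}\label{timederivative}
\partial_t\beta=f^b(\bar z)-g(\bar z)f^a(\bar z),
\end{equation}
where $\partial_t\beta=\partial_tT+T_{a_0}\hat a'+T_b\hat b'$. By the chain
rule, this gives (ii). The flows of the $Z_i$ preserve the formal graph, which
gives (iii). In each identity, both sides are functions analytic on one fixed
ball, with some arguments set equal to $\hat z$ and $\hat z'$. By Lemma
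\ref{calculus}, the identities hold on a fixed ball $W$.

Now let $(z,w)$ be a nearby solution and let $v:=b-\beta(a)$. By (i) we have
$B^b=g(\bar z)B^a$. Together with (ii) and (\ref{normal}), this yields
\[
v'=f^b(z)-f^b(\bar z)-g(\bar z)\big(f^a(z)-f^a(\bar z)\big)=Av,
\]
where $A$ tends to
$(\partial f^b/\partial b-g\,\partial f^a/\partial b)(\hat z)$ as
$z\to\hat z$. Lemma \ref{hensel} gives $v=0$.
\end{proof}

Fix an open neighborhood $\cU$ of $(\hat z,\hat w)$ in the set of solutions on
which $a\in W$ and $b=\beta(a)$. By (i) and (ii), the elements of $\cU$
correspond to an open set of solutions of the \emph{reduced system}
\begin{equation}\label{reduced}
a'=\bar f(a)+B^aw,\qquad \bar f(a):=f^a(a,\beta(a)).
\end{equation}

\subsection{Controllability of the reduced system}

\begin{proposition}\label{generic}
Along each solution in $\cU$, the Kalman matrices of (\ref{normal}) and those
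of (\ref{reduced}) have the same total rank. This rank equals $d$ on a dense
subset of $\cU$.
\end{proposition}

\begin{proof}
Consider the total derivation
\[
D:=D_0+\sum_jw_jB_j+\sum_{j,k}w_j^{(k+1)}\frac{\partial}{\partial w_j^{(k)}}.
\]
The columns of $V_i$ are the values of the fields
$(\operatorname{ad}D)^iB_j$, which are polynomials in $w,w',\ldots$ with
coefficients in $\fg$. By Proposition \ref{leaf}(i), $V_i^b=gV_i^a$ on the
graph of $\beta$, and the $V_i^a$ are the Kalman matrices of (\ref{reduced}).
This proves the first assertion.

Fix $\tilde x=(\tilde z,\tilde w)\in\cU$. Let $\fa$ be the ideal of analytic
germs $h(z,w^{[k]})$, with $k$ arbitrary, which vanish on all solutions close
enough to $\tilde x$. It is stable under $D$.

We claim that, for $h\in\fa$, the element $dh\in M_x$ is torsion for every
solution $x$ near $\tilde x$. Otherwise there is a homomorphism
$\pi:M_x\to\hK[\partial]$ with $\pi(dh)\ne0$. The vector
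$\delta_q:=(\pi(dz)t^q,\pi(dw)t^q)$ solves the linearized system and has order
at least $q-O(1)$ as $q\to\infty$. So $x+\delta_q$ solves (\ref{normal}) up to
an error of order at least $2q-O(1)$. By Lemma \ref{hensel}, it differs from
an exact solution by a vector of order at least $2q-O(1)$. Since $h$ vanishes
at that solution and at $x$, we get $\ord(\pi(dh)t^q)\ge2q-O(1)$. This
contradicts (\ref{indicial}).

By Lemma \ref{torsion}, the claim implies that $\fa$ is stable under every
$\partial/\partial w_j^{(k)}$ and every $B_j$. It is then stable under $D_0$,
under $\fg$ and under the $Z_i$. The $Z_i$ restrict to
$\partial/\partial a_i$ on the graph of $\beta$. Consequently, the restriction
of any $h\in\fa$ to this graph has zero Taylor series at
$(\tilde a,\tilde w^{[k]})$.

Suppose that the rank is less than $d$ on all solutions near $\tilde x$. Then
all $d\times d$ minors of $(V_0^a,V_1^a,\ldots)$ belong to $\fa$. Let
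$\mathbb F_0$ be the fraction field of $\hK[[a-\tilde a]]$ and let
$\mathbb F:=\mathbb F_0(w,w',\ldots)$. By the previous paragraph, the columns
of the $V_i^a$, restricted to the graph, span a proper subspace
$\mathcal V\subset\mathbb F^d$. By Proposition \ref{leaf}(i) and
(\ref{timederivative}), $D_0$ and the $B_j$ restrict to the graph. The space
$\mathcal V$ is stable under
\[
v\mapsto[D,v]=Dv-\frac{\partial\bar f}{\partial a}\,v .
\]

Take the reduced echelon basis of $\mathcal V$. Suppose its entries involve
some $w^{(k)}$, take $k\ge0$ maximal, and let $v$ be a basis vector involving
$w^{(k)}$. Then $[D,v]$ involves $w^{(k+1)}$. But $[D,v]$ is the linear
combination of the basis vectors whose coefficients are its pivot entries.
These entries do not involve $w^{(k+1)}$, because the pivot entries of $Dv$
are zero. This is a contradiction.

So the basis has entries in $\mathbb F_0$, and spans a proper subspace
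$\mathcal V_0\subset\mathbb F_0^d$ containing the $B_j$. For
$v\in\mathcal V_0$ we have $[D_0,v]+\sum w_j[B_j,v]\in\mathcal V$. Comparing
coefficients, $\mathcal V_0$ is stable under brackets with $D_0$ and the
$B_j$. It therefore contains the restrictions of all elements of $\fg$, and
with them the $\partial/\partial a_i$. This contradicts the fact that
$\mathcal V_0$ is proper.
\end{proof}

\subsection{Proof of Theorem \ref{dichotomy}}

Choose a vector of Laurent polynomials $p\in W$, and define
\[
Y(a,b):=T(a,p,b),\qquad \hat y:=Y(\hat z)=\beta(p).
\]
The map $Y$ is analytic at $\hat z$. By Proposition \ref{leaf}(iii), it takes
the value $\hat y$ on all of $\cU$. Proposition \ref{leaf}(ii) with $a=p$
shows that $\hat y$ solves the explicit analytic system
\[
y'=f^b(p,y)+g(p,y)\big(p'-f^a(p,y)\big).
\]
This proves the first assertion. The second follows from Lemma \ref{torsion}
and Proposition \ref{generic}.

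If $\cU$ contains a solution with entries in $K_s$, then
$\hat y=Y(z)\in K_s^\omega$ by Lemma \ref{calculus}. Conversely, suppose that
$\hat y\in K_s^\omega$. By Proposition \ref{leaf}(iii),
\[
\beta(a)=T(p,a,\hat y),
\]
so $\bar f$ is an analytic function of $a$ and of the parameter $\hat y$.
Proposition \ref{newton} applies to the reduced system at each point of the
dense subset given by Proposition \ref{generic}. It provides arbitrarily close
solutions $(a,w)$ with entries in $K_s$. For these, $b:=T(p,a,\hat y)$ also
has entries in $K_s$, and $(a,b,w)$ solves (\ref{normal}).
\ \rule{0.5em}{0.5em}

\section{Approximation for arbitrary systems}\label{secgeneral}

Call a tuple $\xi$ \emph{independent} if no nonzero germ analytic at $\xi$
vanishes at $\xi$. The empty tuple is independent.

\begin{lemma}\label{independent}
If $\xi$ is independent and $\eta\in\hK$, then either $(\xi,\eta)$ is
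independent or $\eta=\varphi(\xi)$ for some $\varphi$ analytic at $\xi$.
\end{lemma}

\begin{proof}
Let $h(z,y)$ be a nonzero analytic function vanishing at $(\xi,\eta)$. Suppose
all its derivatives with respect to $y$ vanish there. Then $h(\xi,q)=0$ for
every Laurent polynomial $q$ near $\eta$. By independence and Lemma
\ref{calculus}, each $h(\cdot,q)$ is identically zero, and so is $h$ by
continuity. Hence there is a least $j\ge1$ with
$\partial_y^jh(\xi,\eta)\ne0$. Apply the implicit function theorem to
$\partial_y^{j-1}h$.
\end{proof}

Set $e_j:=\max_i\epsilon_{ij}$, with $e_j:=0$ if $X_j$ does not occur, and let
$R:=e_1+\cdots+e_n$ be the \emph{Ritt number} of $(\Sigma)$.

\begin{proposition}\label{reduction}
Let $\hat x$ be any solution of $(\Sigma)$. There are tuples
$\hat\xi,\hat u$ of derivatives of entries of $\hat x$, with $\hat\xi$ of
length at most $R$, and maps $g,\psi$ analytic at $(\hat\xi,\hat u)$, such
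that:
\begin{enumerate}
\item $\hat\xi'=g(\hat\xi,\hat u)$ and $\hat x=\psi(\hat\xi,\hat u)$;
\item $\psi$ sends every solution of $\xi'=g(\xi,u)$ close enough to
$(\hat\xi,\hat u)$ to a solution of $(\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z:=(X_j^{(k)})_{k<e_j}$, a tuple of length $R$, and let
$v:=(X_j^{(e_j)})_j$. The system $(\Sigma)$ reads $z'=\sigma(z,v)$,
$F(z,v)=0$, where $\sigma$ selects some coordinates. Apply Lemma
\ref{independent} successively to the entries of $\hat z$ and then to those of
$\hat v$. We obtain subtuples $\hat\xi$ of $\hat z$ and $\hat u$ of $\hat v$
such that $(\hat\xi,\hat u)$ is independent, and analytic maps with
$\hat z=\varphi_1(\hat\xi)$ and $\hat v=\varphi_2(\hat\xi,\hat u)$.

Put $\varphi:=(\varphi_1,\varphi_2)$, and let $g$ consist of the entries of
$\sigma\circ\varphi$ corresponding to $\xi$. The analytic germs
\[
F\circ\varphi\qquad\text{and}\qquad
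\partial_t\varphi_1+\frac{\partial\varphi_1}{\partial\xi}\,g-\sigma\circ\varphi
\]
vanish at $(\hat\xi,\hat u)$, so they are zero. It suffices to take for $\psi$
the entries of $\varphi$ corresponding to $X_1,\ldots,X_n$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For $\hat x\in\hK^n$ and $s\ge0$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] each analytic system $(\Sigma)$ satisfied by $\hat x$ has solutions
in $K_s^n$ arbitrarily close to $\hat x$;
\item[(b)] each rigid tuple of the form $h(\hat x^{[k]})$, with $h$ analytic
at $\hat x^{[k]}$, has its entries in $K_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and let $\hat y=h(\hat x^{[k]})$ satisfy $\hat y'=G(\hat y)$. Then
$\hat x$ solves the analytic system $h(X^{[k]})'=G(h(X^{[k]}))$. Take a
solution $x\in K_s^n$ very close to $\hat x$. Since a rigid tuple is isolated,
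$\hat y=h(x^{[k]})$, and this tuple has entries in $K_s$.

Assume (b), and let $(\Sigma)$ be given. The system $\xi'=g(\xi,u)$ of
Proposition \ref{reduction} is nonsingular at $(\hat\xi,\hat u)$. The rigid
part of this solution is an analytic function of derivatives of $\hat x$, so
it has entries in $K_s$. By Theorem \ref{dichotomy}, $(\hat\xi,\hat u)$ is a
limit of solutions with entries in $K_s$. Their images under $\psi$ prove (a).
\end{proof}

\section{Jacobi-type bounds for the Gevrey order}\label{secbounds}

We use Malgrange's form of Maillet's theorem.

\begin{theorem}[\cite{malgrange}]\label{maillet}
Let $\Phi\in\C\{t,Y_0,\ldots,Y_q\}$ and $\phi\in t\,\C[[t]]$ satisfy
$\Phi(t,\phi,\theta\phi,\ldots,\theta^q\phi)=0$, where $\theta:=t\partial$.
Let $c_i$ be the value of $\partial\Phi/\partial Y_i$ along $\phi$, and assume
that $c_q\ne0$. Consider the convex hull of the quadrants
$\{(\alpha,\beta):\alpha\le i,\ \beta\ge\ord c_i\}$. If its boundary has no
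finite positive slope, then $\phi$ converges. Otherwise $\phi\in K_{1/k}$,
where $k$ is the least positive slope.
\end{theorem}

Every positive slope is at least $1/q$, so $\phi\in K_q$ in both cases.

\begin{lemma}\label{rigidgevrey}
A rigid tuple of length $q$ has its entries in $K_q$.
\end{lemma}

\begin{proof}
Let $\hat y'=G(\hat y)$. Choose a cyclic vector $\lambda\,dy$ of the
linearization. Cyclicity is an open condition, so we may take the entries of
$\lambda$ to be Laurent polynomials. Set $h_0:=\lambda y$ and
$h_{i+1}:=\partial_th_i+(\partial h_i/\partial y)\,G$. Then
$dh_i=\partial^i(\lambda\,dy)$ at $\hat y$, so $h_0,\ldots,h_{q-1}$ are
analytic coordinates there. Hence, for $u:=\lambda\hat y$, both $\hat y$ and
$u^{(q)}$ are analytic functions of $u^{[q-1]}$.

In the resulting equation for $u$, substitute $u=p+t^\ell\phi$, with $p$ a
Laurent polynomial, $\ell$ large and $\phi(0)=0$. After multiplication by a
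power of $t$, it becomes an equation as in Theorem \ref{maillet}. So
$u\in K_q$, and Lemma \ref{calculus} gives the result.
\end{proof}

For $r\le n$, the \emph{Jacobi number} of $(\Sigma)$ is
$J:=\max_\pi\sum_i\epsilon_{i\pi(i)}$, where $\pi$ runs over the injections
of $\{1,\ldots,r\}$ into $\{1,\ldots,n\}$ and absent unknowns have order
$-\infty$.

\begin{theorem}\label{bound}
Every solution $\hat x\in\hK^n$ of an analytic system $(\Sigma)$ is a limit of
solutions in $K_R^n$, where $R$ is the Ritt number. If $(\Sigma)$ is
nonsingular at $\hat x$, then $\hat x$ is a limit of solutions in
$K_\omega^n$, and $\omega\le J$.
\end{theorem}

\begin{proof}
In the nonsingular case, Lemma \ref{rigidgevrey} shows that the rigid part has
entries in $K_\omega$, and Theorem \ref{dichotomy} gives the approximation.
Some term in the expansion of the determinant of Definition \ref{nonsingular}
is nonzero. The corresponding permutation shows that $\nu\le J$, so
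$\omega\le J$. For the first assertion, apply the nonsingular case to the
system of Proposition \ref{reduction}, for which $\nu\le R$.
\end{proof}

We close with three examples.

\medskip
\noindent\textbf{Example 1.} For $q\ge1$, the equation
$X=1+t(\theta+1)^qX$ has the unique solution $\sum_k k!^q\,t^k$ in $\hK$. Here
$R=J=\omega=q$, and the solution belongs to no $K_s$ with $s<q$. So both
bounds in Theorem \ref{bound} are attained.

\medskip
\noindent\textbf{Example 2.} Consider two Euler equations coupled through one
free unknown:
\[
t^2X_1'+X_1=t+X_3^2,\qquad t^2X_2'-X_2=t+X_3^3 .
\]
Each $x_3\in t\,\C[[t]]$ determines unique power series $x_1,x_2$. Both
diverge when $x_3=0$. For $x_3\ne0$, put $c_1:=2x_3/t^2$ and
$c_2:=3x_3^2/t^2$. Taking $z=(X_1,X_2,X_3)$ and $w=X_3'$, we find
\[
\det(V_0,V_1,V_2)=\pm\,c_1c_2\Big(\frac{c_2'}{c_2}-\frac{c_1'}{c_1}-\frac{2}{t^2}\Big).
\]
This is nonzero, because logarithmic derivatives have at most simple poles. So
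$\omega=0$ at the solution with $x_3=0$. By Theorem \ref{dichotomy}, for every
$k$ there is a convergent $x_3$ of order at least $k$ for which $x_1$ and
$x_2$ converge simultaneously.

\medskip
\noindent\textbf{Example 3.} The system
\[
t^2X_1'+X_1=t+X_2X_3,\qquad X_2'=X_2X_4
\]
defines a prime differential ideal whose field is freely generated by $X_1$
and $X_2$, so its K\"ahler differentials are torsion-free. Let $\hat x$ be the
solution whose first entry is Euler's series and whose other entries are zero.
For a solution near $\hat x$, the second equation forces $x_2=0$, and then
$x_1$ is again Euler's series. No solution near $\hat x$ converges. Thus the
exceptional set $H=0$ cannot be removed from Corollary \ref{prime}. Theorem
\ref{dichotomy} still applies at $\hat x$, with $\omega=2$.

\end{document}
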